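\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Prob}{\mathrm{Pr}}

\begin{document}

\title{THE QUANTUM BOUNCE IN LOOP QUANTUM COSMOLOGY \\
WITH AN ARBITRARY NON-NEGATIVE POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
We prove that in spatially flat loop quantum cosmology with a dust clock and any
non-negative scalar potential, every state of positive dust energy bounces with
probability one. The mean volume, when finite, is convex in proper time. No effective
equation or semiclassical assumption is used.
\end{abstract}

\bodymatter

\vskip1cm

This paper is arranged in two parts and contains four theorems. The first part deals
with the expectation value of the volume (Theorem 1). The second deals with
probabilities (Theorem 2, the main result, extended in Theorems 3 and 4). They
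strengthen one of the results in the session report of Jorge Pullin and Parampreet
Singh \cite{PS}, namely singularity resolution in the presence of a potential. We begin
with the closest earlier work, in roughly chronological order.

Abhay Ashtekar, Alejandro Corichi and Parampreet Singh showed that the bounce is
generic for a free massless scalar field \cite{ACS}. David Craig and Singh later found
that its probability is one \cite{CS}. Both arguments use the exact solution of that
model.

Martin Bojowald pointed out that a potential couples expectation values to higher
moments of the state, and that this back-reaction might remove the bounce \cite{Boj}.
His analysis is perturbative in the potential.

Viqar Husain and Tomasz Paw{\l}owski used dust as a clock and solved the model with
dust and a cosmological constant \cite{HP}. For general matter they argued that the
Hamiltonian is self-adjoint, and inferred a bounce from an exact Friedmann relation for
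expectation values. That relation bounds the density. It does not determine the sign of
the expansion or the long-time behavior of a state.

Kristina Giesel, Bao-Fei Li and Parampreet Singh quantized the reduced phase space with
an inflationary potential \cite{GLS}, in the work summarized in the report. They
obtained a non-singular difference equation, and studied the bounce with effective
dynamics.

Steffen Gielen and Rita Neves recently treated inflation with a unimodular clock, also
with effective equations \cite{GN}. A current review \cite{AEO} lists preliminary
numerical evolutions for the quadratic potential and a study of non-minimally coupled
Higgs inflation, and notes that most work on potentials is effective. We know of no
earlier proof that general states re-expand for a general potential.

We use the flat isotropic model in the improved dynamics \cite{APS} with a dust clock,
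so that $t$ is proper time. In the ordering of Husain and Paw{\l}owski the physical
Hamiltonian is
\[
H=-\rho_c\,V^{1/2}\sin^2(\lambda b)\,V^{1/2}+H_{\rm m}(V),
\qquad \rho_c=\frac{3}{8\pi G\gamma^2\lambda^2},
\]
and $-H$ is the energy of the dust. Here $\lambda^2$ is the area gap and $\gamma$ the
Barbero--Immirzi parameter. We work on the invariant lattice $V=nV_0$, $n\ge1$, with
$V_0=8\pi\gamma\lambda G\hbar$. Energy is measured in units of $m_0=\rho_cV_0/4$ and
time in units of $\hbar/m_0$. States are square summable sequences $(\psi_n)$ in a
separable matter Hilbert space, and $\psi_0=0$. Put $(N\psi)_n=n\psi_n$,
$(J\psi)_n=\frac12(\psi_{n+1}+\psi_{n-1})$ and $a_n=\sqrt{n(n+1)}$. The dust energy is
$M=M_0-h$, where $M_0=2N^{1/2}(1-J)N^{1/2}$ and $h_n=H_{\rm m}(nV_0)/m_0$. Thus
\begin{equation}\label{M}
(M\psi)_n=(2n-h_n)\psi_n-a_n\psi_{n+1}-a_{n-1}\psi_{n-1},
\qquad \psi(t)=e^{itM}\psi .
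\end{equation}

Each $h_n$ is self-adjoint and non-negative. We write $h_n[\cdot,\cdot]$ and
$h_n[\cdot]$ for its sesquilinear and quadratic forms. Two conditions on the matter
will be used.
\begin{itemize}
\item[(D)] The $h_n$ have a common form domain, and
$\frac{n}{n+1}h_n\le h_{n+1}\le\frac{n+1}{n}h_n$.
\item[(P)] $h_n=\sum_j n^{-w_j}k_j$ is a finite, densely defined form sum of
self-adjoint operators $k_j\ge0$, with $|w_j|\le1$.
\end{itemize}
Condition (D) is an operator form of the dominant energy condition, and (P) implies
(D). The $k_j$ may be unbounded and need not commute. Any finite number of scalar
fields with a locally integrable potential $U\ge0$ satisfies (P), with
\begin{equation}\label{scalar}
h_n=\frac{k_1}{n}+nk_2,\qquad k_1=\frac{\pi_\phi^2}{2V_0m_0},
\qquad k_2=\frac{4U(\phi)}{\rho_c}.
\end{equation}
If $U<\rho_c$ on an open set, the dust energy takes arbitrarily large positive values.
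This is seen from trial states $(-1)^nf(n/L)\varphi$ with $\varphi$ supported in that
set and $L$ large.

\begin{lemma}
$M$ is essentially self-adjoint on finite sequences with $\psi_n\in\Dom(h_n)$. If
$h_n^{(m)}\to h_n$ in the strong resolvent sense for each $n$, then $M^{(m)}\to M$ in
the same sense.
\end{lemma}

\begin{proof}
Testing on single sites shows that a vector in the domain of the adjoint has
$\psi_n\in\Dom(h_n)$, and that the adjoint acts by (\ref{M}). If
$M^*\psi=\pm i\psi$, the imaginary part of
$\sum_{l\le n}\langle\psi_l,(M^*\psi)_l\rangle$ gives
$\sum_{l\le n}\|\psi_l\|^2\le a_n\|\psi_n\|\|\psi_{n+1}\|$. Divide by $a_n$ and sum.
Since $\sum1/a_n=\infty$, we get $\psi=0$.

For self-adjoint operators, strong resolvent convergence is equivalent to strong graph
convergence (Theorem VIII.26 of Reed and Simon \cite{RS}). Approximating site by site,
each $\psi$ in the core is a limit of vectors $\psi^{(m)}$ with
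$M^{(m)}\psi^{(m)}\to M\psi$. The resolvents therefore converge on a dense set, and so
everywhere.
\end{proof}

The first part shows that the mean volume has exactly one turning point.

\begin{theorem}
Assume (D), and let $\psi\in\Dom(M)\cap\Dom(N^{1/2})$ be a unit vector. Then
$\langle N\rangle_t$ is finite and continuously differentiable,
$4\langle N\rangle_t\ge\langle M\rangle+\langle h\rangle_t$, and
$\langle N\rangle_t-\langle M\rangle t^2$ is convex.

Suppose also that $\langle M\rangle>0$, or that $\langle M\rangle=0$ and
$h_1\ge\epsilon>0$. Then $\langle N\rangle_t$ is strictly convex and tends to infinity
as $t\to\pm\infty$. If $t_B$ is its unique minimum point,
\begin{equation}\label{mean}
\langle N\rangle_t\ge\langle N\rangle_{t_B}+\langle M\rangle(t-t_B)^2 .
\end{equation}
\end{theorem}

In physical units the convexity reads
$d^2\langle V\rangle/dt^2\ge12\pi G\langle -H\rangle$. Equality holds for pure dust, so
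the constant is optimal. The condition $h_1\ge\epsilon$ holds whenever
$\liminf_{|\phi|\to\infty}U>0$, as for the Starobinsky and quadratic potentials. For
these the bounce persists when the clock has zero mean energy.

\begin{proof}
Put $\chi_n=\sqrt n\,\psi_n(t)$ and
\[
x_n=\|\chi_n\|^2,\qquad y_n=\RE\langle\chi_n,\chi_{n+1}\rangle,\qquad
u_n=\RE\langle\chi_{n-1},\chi_{n+1}\rangle .
\]
The current $j_n=-2\,\IM\langle\chi_n,\chi_{n+1}\rangle$ obeys
$\frac{d}{dt}\|\psi_n\|^2=j_{n-1}-j_n$ and $|j_n|\le x_n+x_{n+1}$. Hence
$|\frac{d}{dt}\langle\min(N,L)\rangle|\le2\langle\min(N,L)\rangle$ for integer $L$.
Letting $L\to\infty$ gives $\langle N\rangle_t\le e^{2|t|}\langle N\rangle_0$. By
dominated convergence $\langle N\rangle_t$ is a primitive of $\sum j_n$.

The local energies
\[
e_n=\RE\langle\psi_n,(M\psi)_n\rangle=2x_n-y_n-y_{n-1}-h_n[\psi_n]
\]
satisfy $\sum|e_n|\le\|M\psi\|$ and $\sum e_n=\langle M\rangle$. Summing them gives
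$4\langle N\rangle_t\ge\langle M\rangle+\langle h\rangle_t$.

For $n\ge1$, condition (D) says that the forms
\[
X_n=\frac{n(n+1)}{2n+1}\big((n+1)h_n-nh_{n+1}\big),\qquad
Y_n=\frac{(n+1)h_{n+1}-nh_n}{2n+1}
\]
are non-negative. They satisfy $h_l=X_n/l+lY_n$ for $l=n$ and $l=n+1$. Therefore
\begin{align*}
q_n&:=h_n[\psi_n]+h_{n+1}[\psi_{n+1}]+2\,\RE(h_{n+1}-h_n)[\chi_n,\chi_{n+1}]\\
&\phantom{:}=Y_n[\chi_n+\chi_{n+1}]
+X_n\Big[\frac{\chi_n}{n}-\frac{\chi_{n+1}}{n+1}\Big]\ \ge\ 0 .
\end{align*}

The equation of motion
$\dot\chi_n=in(2\chi_n-\chi_{n+1}-\chi_{n-1})-ih_n\chi_n$ gives
\[
\frac12\frac{dj_n}{dt}=(n+1)(x_n+u_{n+1})-n(x_{n+1}+u_n)-2y_n
+\RE(h_{n+1}-h_n)[\chi_n,\chi_{n+1}].
\]
With $\sigma_n=2n(x_n-u_n)+y_{n-1}-y_n$ this becomes
\begin{equation}\label{local}
\frac{dj_n}{dt}=q_n+e_n+e_{n+1}+\sigma_n-\sigma_{n+1}.
\end{equation}
It also holds for $n=0$ if we put $q_0=h_1[\psi_1]$ and $j_0=e_0=\sigma_0=0$.

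Multiply (\ref{local}) by $\min(1,(2-n/L)_+)$, sum over $n$ and integrate in time.
After summation by parts the $\sigma$ terms are bounded by a constant times
$\sum_{n\ge L}x_n$, so their integral vanishes as $L\to\infty$. Monotone convergence
applies to the $q_n$ and dominated convergence to the rest. We obtain the exact
Raychaudhuri-type identity
\begin{equation}\label{ray}
\frac{d\langle N\rangle}{dt}\bigg|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\Big(2\langle M\rangle+\sum_{n\ge0}q_n\Big)dt .
\end{equation}
This proves everything except the claims for $\langle M\rangle=0$.

Let $\langle M\rangle=0$ and $h_1\ge\epsilon$. If $\langle N\rangle_t$ were affine on an
interval, (\ref{ray}) would give $\psi_1=0$ there, and then (\ref{M}) would give
$\psi_n=0$ for all $n$. So it is strictly convex.

Suppose it does not diverge as $t\to+\infty$. Then it is decreasing, and (\ref{ray})
gives $\int_0^\infty\|\psi_1\|^2dt<\infty$. We show by induction that every
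$\|\psi_n\|^2$ has zero time average on $[0,\infty)$. By (\ref{M}),
\[
a_n\|\psi_{n+1}\|^2=\langle\psi_{n+1},2n\psi_n-a_{n-1}\psi_{n-1}\rangle
-h_n[\psi_{n+1},\psi_n]+i\langle\psi_{n+1},\dot\psi_n\rangle .
\]
The first term averages to zero by the induction hypothesis. So does the last, after an
integration by parts. Each $\|h_l\psi_l\|$ is bounded in time by (\ref{M}), so
$|h_n[\psi_{n+1},\psi_n]|^2\le2h_{n+1}[\psi_{n+1}]\,h_n[\psi_n]\le C\|\psi_n\|$. This
completes the induction. But
$\sum_{n\le L}\|\psi_n\|^2\ge1-\langle N\rangle_0/L$ for all $t\ge0$, a contradiction.
The case $t\to-\infty$ is the same.
\end{proof}

The second part concerns probabilities. A growing mean does not exclude that much of
the state stays at small volume. The mean may also be infinite, a problem stressed for
the scalar field clock by Kami\'nski, Kolanowski and Lewandowski \cite{KKL}. The next
theorem needs no moment assumption.

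The rate of change of the volume is $i[N,M]=2A$, where
\[
(A\psi)_n=\tfrac i2\,(a_n\psi_{n+1}-a_{n-1}\psi_{n-1}).
\]
So $A>0$ means expansion and $A<0$ contraction. We write $1(\cdot)$ for spectral
projections, $P_L=1(N\le L)$, and $\Prob_t(\cdot)=\|1(\cdot)\psi(t)\|^2$.

\begin{theorem}
Assume (P). The spectrum of $M$ in $(0,\infty)$ is purely absolutely continuous. Every
unit vector $\psi=1(M\ge E)\psi$ with $E>0$ has the following properties.
\begin{itemize}
\item[(a)] For $0<\delta<1$ there are $C_\delta,c_\delta>0$, depending only on
$\delta$, such that
\[
\sup_t\,\Prob_t\big(N\le(1-\delta)E/4\big)\le C_\delta\, e^{-c_\delta E}.
\]
\item[(b)] For each integer $L\ge1$, \
$\int_{-\infty}^{\infty}\Prob_t(N\le L)\,dt\le54L/E$.
\item[(c)] For $0<c<E$,
\[
\lim_{t\to\pm\infty}\Prob_t(\pm A>c|t|)=\lim_{t\to\pm\infty}\Prob_t(N>ct^2)=1 .
\]
\end{itemize}
\end{theorem}

Let $\mathcal E=m_0E$. Part (a) says that volumes a fixed fraction below
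$\mathcal E/\rho_c$ are exponentially improbable at all times. Part (b) bounds the total
proper time spent below any volume, uniformly in the potential. Part (c) says that the
universe contracts in the far past and expands in the far future, with a volume
asymptotically at least $6\pi G\mathcal Et^2$.

By density, every $\psi=1(M>0)\psi$ has $\Prob_t(N>L)\to1$ and $\Prob_t(\pm A>0)\to1$
as $t\to\pm\infty$. Any product of the corresponding Heisenberg projections then tends
to the identity on $\psi$. In this sense the bounce has probability one.

The range of $c$ cannot be extended beyond $E$. For $h=0$ the Heisenberg volume is
$N+2tA+t^2M_0$, so $N/t^2$ converges in distribution to $M_0$. Nor can positivity of
the matter energy be dropped, since a negative cosmological constant gives periodic
evolution \cite{HP}.

The proof uses complex scaling with generator $A$. On finite sequences,
\[
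i[N,M_0]=2A,\qquad i[A,M_0]=M_0,\qquad i[A,4N-M_0]=-(4N-M_0).
\]
These operators generate the discrete series representation of $SU(1,1)$ with lowest
weight one \cite{Bar}, whose raising operator is $(S\psi)_n=a_{n-1}\psi_{n-1}$. Put
$D_s=e^{isA}$, and write $O(s)=D_sOD_{-s}$ for any operator $O$. For real $s$ the
adjoint action gives $M_0(s)=e^sM_0$ and
\begin{equation}\label{Ns}
N(s)^{\pm1}=N^{\pm1/2}J_s^{\pm1}N^{\pm1/2},\qquad
J_s=e^s\,\frac{1-J}{2}+e^{-s}\,\frac{1+J}{2}.
\end{equation}
We also have $\|AP_L\|\le(a_L+a_{L-1})/2\le L$. Hence
$\|A^kP_L\|\le L(L+1)\cdots(L+k-1)$, and $ND_sP_L$ is bounded and analytic for $|s|<1$.

\begin{lemma}
Assume (P), and let $\xi=1(A\le\theta)\xi$ and $\varphi=1(A\ge\theta')\varphi$. Then
$F(z)=\langle\xi,(M-z)^{-1}\varphi\rangle$ continues analytically from the fourth
quadrant to $\RE z>0$. For $\max(0,\arg z)<\alpha<\pi/2$,
\begin{equation}\label{F}
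|F(z)|\le\frac{e^{\alpha(\theta-\theta')}}{|z|\sin(\alpha-\arg z)}\,
\|\xi\|\,\|\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_\tau(n)=n/(n^2+\tau^2)$ for $\tau\ge0$. Call $h$ elementary if it is a finite sum
of terms $r_\tau(N)\otimes k$ with $k\ge0$ bounded. We treat this case first. Since
$r_\tau(N)=(N+\tau^2N^{-1})^{-1}$, equation (\ref{Ns}) gives
\begin{equation}\label{rs}
D_sr_\tau(N)D_{-s}=N^{-1/2}\big(J_s+\tau^2N^{-1}J_s^{-1}N^{-1}\big)^{-1}N^{-1/2}.
\end{equation}
Now let $s$ be complex, with $\alpha=\IM s$ and $|\alpha|<\pi/2$. As $-1\le J\le1$, the
real part of $J_s$ is at least $e^{-|\RE s|}\cos\alpha$, and its numerical range lies in
the sector $|\arg\zeta|\le|\alpha|$. The sector property is preserved by sums, by
inverses, by maps $O\mapsto Q^*OQ$, and by tensoring with non-negative operators. So the
bracket in (\ref{rs}) is invertible, and $h(s)$ is bounded and analytic with numerical
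range in the same sector. In particular,
\begin{equation}\label{sign}
\IM\big(e^{-s}h(s)\big)\le0\qquad\text{for }0\le\alpha<\pi/2 .
\end{equation}

The operator $e^{-s}(M(s)-z)=M_0-e^{-s}h(s)-e^{-s}z$ is a bounded perturbation of the
self-adjoint $M_0$. By (\ref{sign}) its imaginary part is at least $-\IM(e^{-s}z)$.
Hence, for $-\pi/2<\arg z<\alpha$, the inverse $(M(s)-z)^{-1}$ exists, is analytic, and
has norm at most $1/(|z|\sin(\alpha-\arg z))$.

Fix $z$ in the fourth quadrant. The function
$\langle D_{\bar s}\xi,(M(s)-z)^{-1}D_s\varphi\rangle$ is analytic for
$0<\alpha<\pi/2$ and continuous up to the real axis, where it equals $F(z)$. It is
therefore constant in $s$. Setting $s=i\alpha$ gives the continuation in $z$ and the
bound (\ref{F}).

The bound does not depend on $h$. By Lemma 1 and Vitali's theorem, the conclusion
therefore passes to sitewise strong resolvent limits. We have $n^{-1}=r_0(n)$,
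$n=\lim_{\tau\to\infty}\tau^2r_\tau(n)$, and
\[
n^{-w}=\frac2\pi\cos\frac{\pi w}{2}\int_0^\infty r_\tau(n)\,\tau^{-w}d\tau
\qquad(|w|<1).
\]
Riemann sums then cover (P) with bounded $k_j$. In general, replace $k_j$ by
$\min(k_j,m)$. The resulting forms increase to the closed, densely defined form $h_n$,
and this implies strong resolvent convergence \cite{Sim}.
\end{proof}

Two standard facts are needed. The first is Kato's smoothness theorem \cite{Kato}
(Theorem XIII.25 of Reed and Simon \cite{RS}). Let $Q$ be bounded, and suppose that for
every unit vector $\varphi$ the spectral measure of $Q^*\varphi$ has density at most
$d$. Then $\int\|Q\psi(t)\|^2dt\le2\pi d\|\psi\|^2$.

The second is the solution of the equation $ZY-XZ=W$ for bounded $Z$ and $W$. If
$\|e^{uX}\|\,\|e^{-uY}\|$ decays exponentially, differentiating $e^{uX}Ze^{-uY}$ gives
\begin{equation}\label{syl}
Z=\int_0^\infty e^{uX}We^{-uY}du .
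\end{equation}

\medskip\noindent{\bf Proof of Theorem 2.}
{\it Part (a).} Let $L=\lfloor(1-\delta/2)E/4\rfloor$. We may assume $L\ge1$, since
otherwise the event is empty. Define $\kappa>0$ by
$(1-\delta/2)\cosh^2(\kappa/2)=1-\delta/4$. Take
\[
Z=e^{\kappa(L-N)}P_L1(M\ge E),\qquad X=e^{-\kappa N}P_LMP_Le^{\kappa N},
\]
and let $Y$ be the part of $M$ in $[E,\infty)$. Only the link from $L$ to $L+1$
contributes to $W$, so $\|W\|\le a_L\le E/2$. Since $h\ge0$, we have
$\RE X\le2L+2L\cosh\kappa\le(1-\delta/4)E$. Then (\ref{syl}) gives $\|Z\|\le2/\delta$.
On the event in (a) we have $L-n\ge\delta E/8-1$, so its probability is at most
$4\delta^{-2}e^{-2\kappa(\delta E/8-1)}$.

{\it Absolute continuity and part (b).} Let $I$ be an interval of length $L$, and let
$\varphi=1(A\in I)\varphi$ be a unit vector. Use (\ref{F}) with $\xi=\varphi$ and
$\alpha=1/L$. By Stieltjes inversion, the spectral measure of $\varphi$ is absolutely
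continuous on $(0,\infty)$, with density at $x$ at most $eL/(\pi x\sin1)$. Such vectors
span a dense set, which proves absolute continuity. Kato's theorem with
$Q=1(A\in I)1(M\ge E)$ gives
\[
\int\Prob_t(A\in I)\,dt\le\frac{2e}{\sin1}\,\frac LE .
\]
From $\|AP_L\|\le L$ we get $P_L\le2(1+A^2/L^2)^{-1}$. Now split the real line into
intervals of length $L$. Part (b) follows because
$4\cdot\frac{2e}{\sin1}\sum_{k\ge0}(1+k^2)^{-1}<54$.

{\it Part (c), expansion rate.} It suffices to treat $t\to+\infty$. Indeed, a complex
conjugation on the matter space fixes $N$, reverses $A$ and $t$, and maps $h$ to another
Hamiltonian satisfying (P). By density we may take $\psi=g(M)\varphi$, with
$g\in C_c^\infty(E,\infty)$ and $\varphi$ of bounded spectral support for $A$. Constants
below may depend on $g$ and $\varphi$. We claim that for every $k$,
\begin{equation}\label{vel}
\|1(A\le ct+1)\psi(t)\|=O(t^{-k}).
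\end{equation}

Let $\xi=1(A\le ct+1)\xi$ be a unit vector, and write $g(x)=\int\hat g(u)e^{iux}du$.
Then $\psi(t)=\int\hat g(u-t)e^{iuM}\varphi\,du$. The part $u<0$ is $O(t^{-k})$ in norm.
For $u>0$ we use $\int_0^\infty e^{iu(M-z)}du=i(M-z)^{-1}$ for $\IM z<0$, and let $z$
approach the real axis. This gives
\[
\langle\xi,\psi(t)\rangle=\frac{i}{2\pi}\int g(x)e^{itx}F(x)\,dx+O(t^{-k}).
\]
Let $z=x+iy$ with $x\ge E$ and $0\le y\le E$, and let $t\ge2$. Choose
$\alpha=\arg z+1/t$ in (\ref{F}). Since $\arg z\le y/E$,
\[
|e^{itz}F(z)|\le Ct\,e^{-(1-c/E)ty}.
\]
Extend $g$ by $\tilde g(z)=\eta(y)\sum_{l\le k}g^{(l)}(x)(iy)^l/l!$, where $\eta$ is
smooth, equals one near $0$ and vanishes for $y\ge E$. Then
$|\bar\partial\tilde g|\le Cy^k$, and Green's formula gives
\[
\Big|\int g\,e^{itx}F\,dx\Big|
\le2\iint_{y>0}|\bar\partial\tilde g|\,|e^{itz}F|\,dx\,dy
\le Ct\int_0^\infty y^ke^{-(1-c/E)ty}dy .
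\]
This is $O(t^{-k})$ uniformly in $\xi$, which proves (\ref{vel}).

{\it Part (c), volume.} Fix $0<c'<c<E$. Put $R=c't^2$ and $\omega=(1-N/R)_+$, with $t$
so large that $R\ge1$. The matrix elements show that $\|[\omega,A]\|\le2$ and
$\|(A-ct)\omega\|=O(t^2)$. Apply (\ref{syl}) to
$Z=1(A\le ct)\,\omega\,1(A>ct+1)$, where $X\le0$ and $Y\ge1$ are the corresponding parts
of $A-ct$. Since $\||X|^{1/2}e^{uX}\|\le(2eu)^{-1/2}$, we get $\||X|^{1/2}Z\|\le2$.
Together with (\ref{vel}), this shows that $(ct-A)_+^{1/2}\omega\psi(t)$ stays bounded.
Hence
\begin{equation}\label{gard}
\langle\omega\psi(t),A\,\omega\psi(t)\rangle\ge ct\,\|\omega\psi(t)\|^2-C .
\end{equation}

Let $p(t)=\sum\omega_n^3\|\psi_n(t)\|^2$. We have
$\partial_t\omega_n^3\le6\omega_n^2/t$ and
\[
\omega_{n+1}^3-\omega_n^3=-\frac3R\,\omega_n\omega_{n+1}-(\omega_n-\omega_{n+1})^3,
\qquad \sum\omega_n\omega_{n+1}j_n=2\langle\omega\psi,A\omega\psi\rangle .
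\]
The cubic remainder contributes $O(R^{-2})$ to $\dot p$. Put $\mu=6(c/c'-1)>0$. The
continuity equation and (\ref{gard}) give
\[
\dot p\le-\frac\mu t\,\|\omega\psi(t)\|^2+\frac{C}{t^2}
\le-\frac\mu t\,p+\frac{C}{t^2}.
\]
Thus $\frac{d}{dt}(t^\mu p)\le Ct^{\mu-2}$, and $p\to0$. For $c''<c'$ it follows that
$\Prob_t(N\le c''t^2)\le(1-c''/c')^{-3}p(t)\to0$. Since $c''<E$ is arbitrary, the proof
is complete. \hfill$\square$
\medskip

Factor orderings vary in the literature, and the inverse volume is often defined through
Thiemann's identity, as it is by Giesel, Li and Singh. The standard choices are those of
Ashtekar, Paw{\l}owski and Singh \cite{APS}. On parity-even states their gravitational
operator includes the site $n=0$. It has diagonal $1,2,4,6,\dots$ and off-diagonal
$-1/\sqrt2,-3/2,-5/2,\dots$. Their replacement for $1/n$ is
\begin{equation}\label{beta}
\beta(n)=54\,n\big((4n+1)^{1/3}-|4n-1|^{1/3}\big)^3 .
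\end{equation}
To include this case we allow a site $n=0$, on which $M_0$, $A$, $h$ and $N^{-1}$ are
set to zero.

\begin{theorem}
Let $M=M_0+B-h$, where $B$ is a real symmetric tridiagonal matrix whose entries are, for
large $n$, convergent power series in $1/n$. Let $h$ satisfy (P), or be given by
(\ref{scalar}) with $\beta(n)$ in place of $1/n$. There is $E_*\ge0$, depending only on
$B$, such that the spectrum of $M$ in $(E_*,\infty)$ is purely absolutely continuous.
For $E>E_*$, parts (a)--(c) of Theorem 2 hold, with $E-E_*$ in place of $E$ in (b) and
(c), and with constants that may depend on $B$.
\end{theorem}

\begin{proof}
Consider the bounded operators $O$ for which $O(s)$ is analytic near $s=0$. They form a
$*$-algebra, closed under the holomorphic functional calculus. It contains the finite
matrices, and it contains $N^{-1}$ by (\ref{Ns}). Since $N^pJN^{-p}$ is bounded for each
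real $p$, a Neumann series shows that $N^pJ_s^{-1}N^{-p}$ is analytic near $0$. In
particular so is $NN(s)^{-1}$. As $S(s)$ is a combination of $S$, $S^*$ and $N$ with
entire coefficients, the algebra contains $SN^{-1}$. It therefore contains the shift
$SN^{-1}(1+N^{-1})^{-1/2}$, and hence $B$.

Since $B$ is symmetric, $\|\IM(e^{-i\alpha}B(i\alpha))\|\le E_*\sin\alpha$ for some
$E_*$ and all small $\alpha\ge0$. Thus
\begin{equation}\label{B}
\IM\big(e^{-i\alpha}(B(i\alpha)-E_*)\big)\ge0 .
\end{equation}

Next we verify (\ref{sign}) for $\beta(N)$ and small $\alpha$. By unitary covariance it
is enough to take $s=i\alpha$. The binomial series gives
$\beta(n)=n^{-1}+\sum_{m\ge1}\beta_mn^{-2m-1}$ for $n>1/4$. Here $\beta_m\ge0$,
$\beta_1=5/144$ and $\sum\beta_m=\beta(1)-1<0.04$. For the leading term we use
(\ref{Ns}) and the discrete Hardy inequality $1-J\ge\frac18N^{-2}$:
\begin{equation}\label{hardy}
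\IM\big(e^{-i\alpha}N(i\alpha)^{-1}\big)
\le-\sin\alpha\cos\alpha\;N^{-1/2}(1-J)N^{-1/2}
\le-\tfrac18\sin\alpha\cos\alpha\;N^{-3}.
\end{equation}

For the remainder, put
$\Gamma(s)=e^{-s}\sum_m\beta_mN^{3/2}N(s)^{-2m-1}N^{3/2}$. For integer $p\ge3$,
\[
N^{3/2}N(s)^{-p}N^{3/2}
=(NJ_s^{-1}N^{-1})\,J_s^{-1}\,(N^{-1}J_s^{-1})^{p-3}\,(N^{-1}J_s^{-1}N),
\]
which has norm at most $2^p$ in a fixed small disc. So $\Gamma$ is bounded and analytic
there. It is symmetric for real $s$, whence
$\IM\Gamma(i\alpha)=\alpha\Gamma'(0)+O(\alpha^3)$.

The power $n^{-p}$ contributes to $\Gamma'(0)$ a tridiagonal matrix with diagonal
$-n^{3-p}$ and off-diagonal $\frac12a_n^4(n^{-p}-(n+1)^{-p})$. The off-diagonal entries
are at most $7/4$ for $p=3$, and at most $2$ for $p\ge5$. Therefore
\[
\Gamma'(0)\le\tfrac52\beta_1+4\sum_{m\ge2}\beta_m<0.11<\tfrac18 .
\]
With (\ref{hardy}) this proves (\ref{sign}) for small $\alpha$.

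By (\ref{sign}) and (\ref{B}), the proof of Lemma 2 applies to $M-E_*$ for $\alpha$ up
to some $\alpha_0>0$. In the proof of (b) take $\alpha=\alpha_0/L$. In that of (c) shrink
the support of $\eta$, and note that the new term $i[\omega^3,B]$ is $O(t^{-2})$. In (a),
$B$ adds only constants to the bounds on $\RE X$ and $\|W\|$. These are negligible for
large $E$, and for bounded $E$ the claim holds after enlarging $C_\delta$.
\end{proof}

The same method works without any dust. With a unimodular clock \cite{GN}, evolution is
generated by the cosmological constant. In units of $2\pi G\rho_c$ this is the
self-adjoint operator $\Lambda=2(1-J)-N^{-1}h$.

\begin{theorem}
Assume (P). The spectrum of $\Lambda$ in $(0,\infty)$ is purely absolutely continuous.
If $\psi=1(\Lambda>0)\psi$, then $\|P_Le^{iT\Lambda}\psi\|\to0$ as $T\to\pm\infty$, for
every $L$.
\end{theorem}

\begin{proof}
Let $h$ be elementary and $z$ in the fourth quadrant. The operator
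$\mathcal G=N^{-1/2}(\Lambda-z)^{-1}N^{-1/2}$ inverts the form $M-zN$ on
$\Dom(N^{1/2})$. For real $s$ this domain is preserved by $D_s$, so
$\mathcal G(s)=N^{-1/2}K_s^{-1}N^{-1/2}$, where
\[
K_s=2e^s(1-J)-N^{-1/2}h(s)N^{-1/2}-zJ_s .
\]
For $0\le\IM s\le\pi/4$, inequality (\ref{sign}) gives
\[
\IM(e^{-s}K_s)\ge-\IM z\;\frac{1-J}{2}-\IM(e^{-2s}z)\,\frac{1+J}{2}.
\]
This is bounded below by a positive constant, so $K_s^{-1}$ is analytic there. At
$s=i\pi/4$ the right side is at least $\frac1{16}\RE z\;N^{-2}$, by Hardy's inequality
conjugated with $(-1)^N$. Hence $\|N^{-1}K_{i\pi/4}^{-1}N^{-1}\|\le16/\RE z$.

For $\varphi=P_L\varphi$, continue the identity
$\langle\varphi,\mathcal G\varphi\rangle
=\langle D_{\bar s}\varphi,\mathcal G(s)D_s\varphi\rangle$
to $s=i\pi/4$, which lies in the disc where $ND_sP_L$ is analytic. This gives
$\|P_L(\Lambda-z)^{-1}P_L\|\le C_L/\RE z$, with $C_L$ independent of $h$. The bound
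extends to (P) by the limits used in Lemma 2, and absolute continuity follows.

If $\psi=1(\Lambda\ge\epsilon)\psi$ with $\epsilon>0$, Kato's theorem shows that
$\|P_Le^{iT\Lambda}\psi\|^2$ is integrable. It is uniformly continuous, so it tends to
zero. Such vectors are dense in the range of $1(\Lambda>0)$.
\end{proof}

We close with what is not covered. The bounds in Theorem 2 involve only the energy of
the dust, so they do not locate the bounce when the inflaton dominates it. We have not
computed $E_*$, and Theorem 3 says nothing below that energy. The Klein--Gordon clock,
anisotropic models and the modified loop cosmologies mLQC-I and mLQC-II are not treated.

\section*{Acknowledgments}

Several techniques are borrowed. The $su(1,1)$ structure of loop cosmology was developed
by Livine and Mart\'{\i}n-Benito \cite{LM}, following Bojowald's solvable model
\cite{Boj}. Lemma 1 is Carleman's test for Jacobi matrices. Complex scaling is due to
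Aguilar, Balslev and Combes \cite{ABC}. The use of a sign condition under dilations goes
back to Lavine \cite{Lav}, and Theorem 2(c) is modeled on minimal velocity estimates in
scattering theory \cite{HSS}.

\end{document}
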